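\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LN}{\mathcal{L}N}

\setlist[enumerate,1]{label={(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Groman--Merry theorem]{A short proof of the Groman--Merry theorem on magnetic cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groman and Merry showed that the symplectic cohomology of a magnetic cotangent bundle is well-defined, and that it is isomorphic as a ring to twisted loop space homology. We give a shorter proof, for an arbitrary magnetic form. For a cofinal set of Floer data, the magnetic Floer equation has a single-valued Lyapunov function. The magnetic theory is then a bounded perturbation of the exact one, all counts are finite, and the isomorphism is a continuation map.
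\end{abstract}

\maketitle

\section{Introduction}

A charged particle moving on a Riemannian manifold in a magnetic field traces out a \emph{magnetic geodesic}. From the Hamiltonian point of view, the field leaves the energy unchanged and alters the symplectic form. Let $N$ be a closed orientable $n$-manifold, let $\pi\colon T^*N\to N$ be the projection, and let $\lambda=p\,dq$. A closed 2-form $\sigma$ on $N$ determines the symplectic form
$$
\omega_\sigma:=d\lambda+\pi^*\sigma ,
$$
and $(T^*N,\omega_\sigma)$ is called a \emph{magnetic cotangent bundle}. Its symplectic cohomology is the direct limit of the Floer cohomologies of Hamiltonians that are linear in $|p|$ at infinity. Our purpose is to give a short proof of the following result.

\begin{thm}[Groman and Merry \cite{GM}]\label{thm:main}
For every closed 2-form $\sigma$ on a closed orientable manifold $N$, the ring $SH^*(T^*N\colon\omega_\sigma)$ is well-defined, and there is a ring isomorphism
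$$
SH^*(T^*N\colon\omega_\sigma)\cong H_{n-*}(\LN)_{\tau(\sigma)\otimes\tau(w_2(N))}.
$$
\end{thm}

The coefficients are in the Novikov field over an arbitrary field $\bK$. The right-hand side is the twisted homology of the free loop space, with the loop product; see \S\ref{sec:coeff}.

As in \cite{GM}, we quote Viterbo's theorem with local coefficients, which identifies the right-hand side with a twisted symplectic cohomology of the \emph{exact} form $\omega_0$. The task is to construct the theory for $\omega_\sigma$ and to compare it with this exact theory. There are two obstacles. The form $\omega_\sigma$ need not be exact near infinity, so the usual maximum principle is unavailable. Also, the usual energy bound is lost when the symplectic form changes along a Floer cylinder.

The first obstacle is removed by applying the monotonicity lemma in a single rescaled shell. For the second, we keep the form $\omega_0$ fixed and regard the Lorentz force as a bounded, non-Hamiltonian term in Floer's equation. Two observations then suffice.
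\begin{enumerate}
\item For each slope there is a magnetic Floer datum whose trajectories admit a single-valued Lyapunov function. We call such a datum \emph{gradient-like}.
\item On a compact part of the domain, a bounded term changes the energy estimate only by a constant, \emph{however large the term is}.
\end{enumerate}
Hence every Floer equation with gradient-like ends has an a priori energy bound, provided $\omega_0$ tames the almost complex structure. The gradient-like data for all magnetic forms thus belong to one directed system. Those for $\omega_\sigma$ and those for $\omega_0$ are both cofinal in it, and the theorem follows.

Let us describe the earlier work and what we take from it. Ritter \cite{Ritter2010} proved the comparison for compactly supported deformations of Liouville manifolds, by a bifurcation argument. The idea of controlling non-exact trajectories by an exact action functional is his, as is the use of the Liouville flow to make the deformation small. The estimate behind (a) is a version of an argument of L\^e and Ono \cite[Lemma 5.4]{LeOno}. Other versions appear in \cite{Benedetti,Zhang,BR} and in \cite[Theorem 6.2]{GM}, and our rescaling plays the role of the delay parameter of \cite{GM}. Benedetti and Ritter \cite{BR} treat deformations that remain convex at infinity, which excludes non-exact $\sigma$ when $n\ge3$. Monotonicity for the graph of a Floer solution is the basic tool of Groman \cite{Groman}. Confining the cylindrical parts of a solution first, and the rest afterwards, is also the scheme of Bro\'ci\'c and Cant \cite{BC}.

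To our knowledge, the proof in \cite{GM} is the only previous one that covers all $N$ and $\sigma$. It bounds the magnetic area of a solution by a controlled multiple of its energy, and the constant has to be kept small for differentials, continuation maps and products in turn. Our simplification comes from (b). Smallness is needed only on the ends, for one datum at a time, and a single estimate covers all operations. We need no dissipative Floer data, zig-zag homotopies, or Novikov rings with multi-finiteness conditions, and we use no lemma of \cite{GM}. Besides Viterbo's theorem and the monotonicity lemma, we assume only standard Floer theory for maps with image in a fixed compact set.

\begin{rem}
In \cite{GM}, Theorem \ref{thm:main} is deduced from a family version over polytopes in $H^2(N;\R)$. Since our counts are finite, we obtain such a version over the uncompleted group ring (Corollary \ref{cor:family}).
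\end{rem}

\textit{Outline:} Section \ref{sec:prelim} fixes notation and collects elementary facts. Section \ref{sec:floer} constructs $SH^*(T^*N\colon\omega_\sigma)$. Section \ref{sec:deform} states the main technical theorem and deduces Theorem \ref{thm:main} from it. The technical theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:app} gives the family version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The geometry of magnetic cotangent bundles}
Write $M=T^*N$. We define the Hamiltonian vector field $X_H^\sigma$ by $\omega_\sigma(\cdot,X^\sigma_H)=dH$. These are the conventions of \cite{Ritter2013}; those of \cite{GM} differ by $p\mapsto-p$ and a reversal of loops. The letters $c$ and $C$ denote positive constants which may change from line to line.

Fix a Riemannian metric on $N$, put $r=|p|$, and let $\|\sigma\|$ be the $C^1$-norm of $\sigma$. The dilations $m_\mu(q,p)=(q,\mu p)$ satisfy
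\begin{equation}\label{eq:scale}
m_\mu^*\lambda=\mu\lambda,\qquad m_\mu^*\omega_{\mu\sigma}=\mu\,\omega_\sigma .
\end{equation}
Fix an $\omega_0$-compatible almost complex structure $J_0$ that is dilation invariant on $\{r\ge1\}$. All pointwise norms on $M$ refer to the metric $g=\omega_0(\cdot,J_0\cdot)$. On $\{r\ge1\}$, the map $m_\mu$ with $\mu\geq1$ multiplies lengths by $\sqrt\mu$. By homogeneity, the function
$$
\rho:=\max\{1,\sqrt r\}
$$
is Lipschitz, and
\begin{equation}\label{eq:decay}
|dr|\le C\rho\ \text{ on }\{r\ge1\},\qquad |\pi^*\sigma|\le C\|\sigma\|\rho^{-2}\ \text{ on } M.
\end{equation}

The vertical distribution is oriented, and it is Lagrangian for every $\omega_\sigma$. Hence $c_1=0$, and all Floer complexes below are $\Z$-graded. The vector field $Y$ defined by $\omega_0(\cdot,Y)=-\pi^*\sigma(\cdot,X_H^0)$ is vertical, so $\pi^*\sigma(\cdot,Y)=0$ and $X^\sigma_H=X^0_H+Y$. Therefore
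\begin{equation}\label{eq:lorentz}
|X_H^\sigma-X_H^0|\le C\|\sigma\|\,\rho^{-2}|dH| .
\end{equation}
In particular, this difference is bounded whenever $|dH|\le C\rho$.

\subsection{Almost complex structures}
Tameness will always be meant uniformly: $J$ is \emph{$\omega$-tame} if, for some $C$,
\begin{equation}\label{eq:tame}
|J|\le C\qquad\text{and}\qquad \omega(v,Jv)\ge |v|^2/C\quad\text{for all } v.
\end{equation}
By \eqref{eq:decay}, an $\omega_\sigma$-tame $J$ is $\omega_0$-tame outside a compact set. The next lemma is due to S\'evennec; see \cite[Appendix A.1]{MNW}. It lets us interpolate between almost complex structures tamed by $\omega_\sigma$, by $\omega_0$, or by both.

\begin{lem}\label{lem:convex}
Let $\omega=\omega_\sigma$ and let $J_*$ be $\omega$-tame. The map
$$
J\mapsto A=(J+J_*)^{-1}(J_*-J),
$$
which does not depend on $\omega$, identifies the set of $\omega$-tame structures with a convex set.
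\end{lem}

\begin{proof}
The endomorphism $A$ anticommutes with $J_*$, and $J=(1+A)J_*(1+A)^{-1}$. Condition \eqref{eq:tame} says that $A$ is bounded and that
$$
\omega\big((1+A)v,(1+A)J_*v\big)\ge c|v|^2 .
$$
The left-hand side is concave in $A$, since its quadratic part is $-\omega(Av,J_*Av)$.
\end{proof}

\begin{lem}[Monotonicity {\cite[\S4.3]{Sikorav}}]\label{lem:mono}
Let $(V,\Omega)$ be a symplectic manifold with a Riemannian metric, let $V'\subset V$ be compact, and let $C>0$. There are $c,\delta_0>0$ such that the following holds for every $J$ satisfying \eqref{eq:tame} for $\Omega$ with this $C$. If $x\in V'$ and $\delta\le\delta_0$, then every non-constant connected $J$-holomorphic curve that passes through $x$ and is properly mapped to the open ball $B_\delta(x)$ has area at least $c\delta^2$.
\end{lem}

\subsection{Linear Hamiltonians}
A Hamiltonian $H\colon S^1\times M\to\R$ has \emph{slope} $a$ if $H=ar+b$ outside a compact set, for some constant $b$. We only consider \emph{admissible} slopes: $a>0$, and $a$ is not the length of a closed geodesic. These lengths form a set of measure zero, so there are arbitrarily large admissible slopes. By an \emph{orbit} we mean a 1-periodic orbit. The graph of a loop $x$ is $\tilde x(t)=(t,x(t))$.

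\begin{lem}\label{lem:PS}
Let $H$ have admissible slope, let $X=X_H^\sigma$, and for a loop $x$ put $e(x)=\|\dot x-X(x)\|_{L^2}$.
\begin{enumerate}
\item For every $E$, the loops with $e(x)\le E$ lie in a compact subset of $M$.
\item Let $U\subset S^1\times M$ be a neighbourhood of the graphs of the orbits of $X$. There is $\delta>0$ such that $\tilde x$ lies in $U$ whenever $e(x)<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside a compact set $X$ preserves $r$, so $\rho\circ x$ oscillates by at most $C(1+e(x))$. If (a) fails, there are therefore loops $x_k$ with $e(x_k)\le E$ and $R_k:=\min\rho\circ x_k\to\infty$. Put $y_k=m_{R_k^{-2}}\circ x_k$. Then $r\circ y_k\ge1$, and $r\circ y_k\to1$ uniformly. The field $X^0_{ar}$ is dilation invariant, so \eqref{eq:lorentz} gives
$$
\|\dot y_k-X^0_{ar}(y_k)\|_{L^2}\le (E+C)/R_k\to0 .
$$
By Arzel\`a--Ascoli, a subsequence converges uniformly to an orbit of $X^0_{ar}$ in $\{r=1\}$. This is a closed geodesic of length $a$, a contradiction.

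For (b), a sequence of loops with $e(x_k)\to0$ stays in a compact set by (a). So it has a subsequence converging uniformly to an orbit of $X$.
\end{proof}

\subsection{Coefficients}\label{sec:coeff}
Let $\Lambda$ be the Novikov field of series $\sum c_iT^{w_i}$, with $c_i\in\bK$ and real exponents $w_i\to+\infty$. A closed 2-form $\kappa$ on $N$ defines a rank one local system $\tau(\kappa)$ over $\Lambda$ on the free loop space $\LN$. Parallel transport along a path of loops, viewed as a cylinder $v$ in $N$, is multiplication by $T^{\int v^*\kappa}$. The local system $\tau(w_2(N))$ has monodromy $(-1)^{\langle w_2(N),[v]\rangle}$ around a torus $v$. Homology with coefficients in their tensor product is written $H_*(\LN)_{\tau(\kappa)\otimes\tau(w_2(N))}$.

\section{Floer theory for linear Hamiltonians}\label{sec:floer}

\subsection{Floer data and Floer equations}

\begin{df}
A \emph{Floer datum} is a triple $\F=(\sigma,H,J)$. Here $\sigma$ is a closed 2-form on $N$, the Hamiltonian $H$ has admissible slope, the orbits of $X_H^\sigma$ are non-degenerate, and $J=(J_t)_{t\in S^1}$ is $\omega_\sigma$-compatible and $\omega_\sigma$-tame in the sense of \eqref{eq:tame}.
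\end{df}

By Lemma \ref{lem:PS}(a), a Floer datum has finitely many orbits. Its Floer equation is
\begin{equation}\label{eq:floer}
\partial_su+J_t\big(\partial_tu-X_H^\sigma\big)=0 .
\end{equation}

Let $S$ be a punctured Riemann sphere with one negative cylindrical end, the \emph{output}, and $k\ge0$ positive ones, the \emph{inputs}. We also allow $S$ to contain necks $[0,L]\times S^1$ with $L\ge2$, such as arise from gluing. We call the ends and necks the \emph{cylinders} of $S$, and the compact remainder the \emph{core}. Fix a conformal metric on $S$ that is standard on the cylinders, and assign a Floer datum to each cylinder.

\begin{df}\label{df:eq}
A \emph{Floer equation on $S$} is an equation
$$
(du-X)^{0,1}=0,\qquad u\colon S\to M,
$$
specified by a triple $(K,X,J)$ with the following properties.
\begin{enumerate}
\item $K$ is a 1-form on $S$ with values in $C^\infty(M)$. Outside a compact subset of $M$ it depends only on $z\in S$ and on $r$. The derivative $\partial_rK$ is bounded there, and the exterior derivative $d_SK$ along $S$ is bounded above.
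\item $X$ is a 1-form on $S$ with values in vector fields, and $X-X_K^0$ is bounded.
\item $J=(J_z)_{z\in S}$ is $\omega_0$-tame outside a compact subset of $M$.
\item On a cylinder with datum $(\sigma,H,J_t)$, the triple is $(H\,dt,X_H^\sigma\,dt,J_t)$.
\end{enumerate}
The equation is \emph{$\sigma$-magnetic} if all its Floer data have the form $\sigma$, if $X=X_K^\sigma$, and if $J$ is $\omega_\sigma$-tame on all of $M$.
\end{df}

For $X=X_K^\sigma$, condition (b) follows from \eqref{eq:lorentz}. We include \eqref{eq:floer} on $\R\times S^1$ as the case of an empty core. The \emph{energy} of a solution is
$$
E(u)=\int_S|du-X|^2 .
$$
We call an estimate \emph{uniform} if its constants do not depend on the lengths of the necks, and can be kept fixed over a compact family of equations that obey the conditions above with common bounds.

Let $\tilde u(z)=(z,u(z))$, and regard $K$ as a 1-form on $S\times M$. In local coordinates write $K=F\,ds+G\,dt$. For any map $u$ and any $\sigma$, put $\zeta=du-X_K^\sigma$. Expanding the left-hand side gives
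$$
\omega_\sigma(\zeta(\partial_s),\zeta(\partial_t))\,ds\wedge dt=\tilde u^*(\omega_\sigma-dK)+\big(\partial_sG-\partial_tF+\omega_\sigma(X_F^\sigma,X_G^\sigma)\big)\,ds\wedge dt .
$$
The last term vanishes on the cylinders. On the core it is bounded above, by (a) and because functions of $r$ Poisson commute. Thus
\begin{equation}\label{eq:identity}
\omega_\sigma(\zeta(\partial_s),\zeta(\partial_t))\,ds\wedge dt\le\tilde u^*(\omega_\sigma-dK)+C\,\mathbf 1_{\mathrm{core}}\,\mathrm{vol}_S .
\end{equation}

\subsection{A priori $C^0$ estimates}

\begin{pr}\label{pr:C0}
For every Floer equation on $S$ and every $E$, the solutions of energy at most $E$ lie in a compact subset of $M$. This estimate is uniform.
\end{pr}

\begin{proof}
We first find $\delta>0$ and $R_0$ such that every such solution satisfies
\begin{equation}\label{eq:harnack}
\rho(u(z))\le\max\{R_0,\,2\rho(u(z'))\}\qquad\text{whenever }z'\in D_\delta .
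\end{equation}
Here $D_\delta$ is the disc of radius $\delta$ in a holomorphic chart $D$ of fixed size centred at $z$. We choose these charts to be uniformly bi-Lipschitz.

Let $R=\rho(u(z))$ be large, and consider the shell $W_R=\{R/4<\rho<2R\}$. Equip $D\times W_R$ with the metric and the symplectic form
$$
ds^2+dt^2+R^{-2}g,\qquad \Omega=B\,ds\wedge dt+R^{-2}\omega_0 ,
$$
where $B$ is a constant. Up to dilation, these do not depend on $R$. The graph $\tilde u$ is holomorphic for the almost complex structure
$$
\hat J(v,w)=\big(jv,\ J(w-X(v))+X(jv)\big).
$$
Since $|X|\le C\rho$, the form $X$ is bounded in the rescaled metric, independently of $R$. So for $B$ large, $\Omega$ tames $\hat J$ with constants independent of $R$. Thus Lemma \ref{lem:mono} applies to balls centred in $D_\delta\times\{R/2\le\rho\le R\}$, again with constants independent of $R$.

Suppose that $\rho(u(z'))<R/2$ for some $z'\in D_\delta$. Then $\rho\circ u$ takes every value in $[R/2,R]$ on $D_\delta$. The function $\rho/R$ is $C$-Lipschitz for the rescaled metric. So for small $\delta$ we find at least $c/\delta$ points on the graph over $D_\delta$ whose $\delta$-balls are disjoint and lie in $D_{2\delta}\times W_R$. Each ball contains area at least $c\delta^2$ of the graph. On the other hand, $|du|^2\le2|du-X|^2+CR^2$ wherever $u\in W_R$. So the part of the graph in $D_{2\delta}\times W_R$ has area at most $C(\delta^2+E/R^2)$. Hence
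$$
c\,\delta\le C(\delta^2+E/R^2).
$$
This fails if we first fix $\delta$ small and then take $R\ge R_0$ large, which proves \eqref{eq:harnack}.

Every piece of length one of a cylinder contains a circle $\{s\}\times S^1$ on which $\|\partial_tu-X_H^\sigma\|_{L^2}^2\le E$. By Lemma \ref{lem:PS}(a), $\rho\circ u$ is bounded on these circles. Every point of $S$ lies within bounded distance of one of them. A bounded number of applications of \eqref{eq:harnack} now bounds $\rho\circ u$ everywhere.
\end{proof}

\subsection{Symplectic cohomology rings}\label{sec:rings}
Proposition \ref{pr:C0} makes the standard analysis available: exponential convergence of finite energy solutions to orbits, Fredholm theory, Gromov--Floer compactness under an energy bound, gluing, and coherent orientations. See \cite{Salamon,FH}, and \cite{Ritter2013} for punctured surfaces. From now on all solutions have finite energy.

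Transversality holds for generic choices \cite{FHS}. It can be achieved by a uniformly small perturbation of $J$ and a compactly supported perturbation of $K$, and these preserve our conditions. For a Floer datum it suffices to perturb $J$. Since $c_1=0$, holomorphic spheres generically sweep out a subset of codimension four in $S\times M$. They therefore miss the orbits and the moduli spaces of dimension at most one, as in \cite{HS}. We call such generic choices \emph{regular}.

Fix a closed 2-form $\kappa$ on $N$. For a regular datum $\F$, let $CF^*(\F;\kappa)$ be the $\Lambda$-vector space spanned by its orbits. We count a rigid solution $u$ with its sign and with the weight
$$
T^{w_\kappa(u)},\qquad w_\kappa(u)=\int_Su^*\pi^*\kappa .
$$
The exponent is invariant under homotopies that fix the asymptotic orbits, and it is additive under gluing. The counts converge in $\Lambda$ as soon as an upper bound on $w_\kappa(u)$ gives a uniform bound on $E(u)$. We want them to have the usual properties:
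\begin{enumerate}[label=(F\arabic*)]
\item Solutions of \eqref{eq:floer}, modulo translation, define a differential on $CF^*(\F;\kappa)$. Its cohomology is written $HF^*(\F;\kappa)$.
\item If the slopes satisfy $a_0\ge a_1+\dots+a_k$, then solutions on $S$ define a chain map
$$
CF^*(\F_1;\kappa)\otimes\dots\otimes CF^*(\F_k;\kappa)\to CF^*(\F_0;\kappa),
$$
whose chain homotopy class depends only on $\F_0,\dots,\F_k$.
\item Up to chain homotopy, gluing corresponds to composition. For $k=1$ and $\F_0=\F_1$, the map is homotopic to the identity.
\end{enumerate}
Given these properties, the maps with $k=1$ make the groups $HF^*(\F;\kappa)$ into a directed system, preordered by slope. The maps with $k=2$ and $k=0$ make its direct limit into a graded commutative unital ring.

\begin{thm}\label{thm:defined}
For $\kappa=\sigma$, the $\sigma$-magnetic equations satisfy \textup{(F1)--(F3)}. Hence the ring
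$$
SH^*(T^*N\colon\omega_\sigma):=\varinjlim HF^*(\F;\sigma),
$$
where $\F$ runs over the regular data with form $\sigma$, is well-defined.
\end{thm}

\begin{proof}
Regular data of every admissible slope exist by Theorem \ref{thm:tech}(a) below, whose proof does not use the present theorem. For a solution of a $\sigma$-magnetic equation we have $\zeta(\partial_t)=J\zeta(\partial_s)$ in \eqref{eq:identity}. Integrate, and apply Stokes' theorem to $\lambda-K$. There are finitely many orbits, so we obtain the uniform estimate
\begin{equation}\label{eq:magenergy}
c\,E(u)\le w_\sigma(u)+C .
\end{equation}
Thus the counts converge, and the moduli spaces with bounded $w_\sigma$ are compact up to breaking.

Next we check that the required equations exist. If $a_0\ge a_1+\dots+a_k$, there is a 1-form $\beta$ on $S$ that equals $a_i\,dt$ on the $i$th end and has $d\beta\le0$. Let $\hat r$ be a smooth function equal to $r$ outside a compact set. Let $\chi_i$ be a cutoff function supported in the $i$th end and equal to $1$ near the puncture. After shortening the ends, we can take
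$$
K=\hat r\beta+\sum_i\chi_i\,(H_i-a_i\hat r)\,dt ,
$$
and $J$ is supplied by Lemma \ref{lem:convex}.

Finally, the conditions on $K$ are convex, and so are those on $J$ by Lemma \ref{lem:convex}. The complex structures on $S$ that are standard on the ends form a connected set. So any two equations with the same data on the ends are joined by a path. The glued equations are again $\sigma$-magnetic, and our estimates are uniform. The usual arguments with one-dimensional moduli spaces now give (F1)--(F3).
\end{proof}

\begin{rem}
This is the ring defined in \cite{GM}. Their linear Hamiltonians and roughly conical almost complex structures are Floer data in our sense. Using capped orbits, or weighting by topological energy, only rescales the generators by powers of $T$. Their product uses $K=H\alpha$ with $\alpha$ closed, which Definition \ref{df:eq} allows. Their continuation maps can be computed from any dissipative homotopy. One such is the zig-zag homotopy of \cite[\S3.3]{GM} with $\log r$ in place of the distance function, and it too satisfies Definition \ref{df:eq}.
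\end{rem}

\section{Deformation of Floer cohomology}\label{sec:deform}

\subsection{Gradient-like Floer data}
Given a Floer datum $(\sigma,H,J)$ and a 1-form $\theta$ on $S^1\times M$, define a functional on loops by
$$
\A_\theta(x)=\int_{S^1}\tilde x^*(\lambda-H\,dt+\theta).
$$

\begin{df}
The datum is \emph{gradient-like} if $J$ is $\omega_0$-tame and there are a compactly supported $\theta$ and a constant $c>0$ such that
\begin{equation}\label{eq:lyap}
\frac{d}{ds}\A_\theta(u(s,\cdot))\ge c\,\|\partial_su(s,\cdot)\|_{L^2}^2
\end{equation}
for every solution of \eqref{eq:floer} defined on a cylinder $I\times S^1$, where $I$ is an interval.
\end{df}

Every datum with $\sigma=0$ is gradient-like, with $\theta=0$.

\begin{df}
A Floer equation on $S$ is of \emph{exact type} if all its Floer data are gradient-like and $J$ is $\omega_0$-tame on all of $M$.
\end{df}

Different cylinders may carry different magnetic forms. On the core, $X$ need not be Hamiltonian, and $X-X_K^0$ need not be small.

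\subsection{The main theorem}
The following is our main technical result. It is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:tech}\mbox{}
\begin{enumerate}
\item Let $\mathcal Q$ be a $C^1$-bounded set of closed 2-forms on $N$, and let $a$ be an admissible slope. There is a Hamiltonian $H$ of slope $a$ such that each $\sigma\in\mathcal Q$ belongs to a regular gradient-like datum $(\sigma,H,J_\sigma)$.
\item The solutions of an equation of exact type satisfy a uniform bound $E(u)\le C$.
\item For every closed 2-form $\kappa$, the equations of exact type satisfy \textup{(F1)--(F3)} on the set of all regular gradient-like data. All the sums involved are finite.
\end{enumerate}
\end{thm}

\subsection{Twisted symplectic cohomology}
For $\sigma=0$, the estimate \eqref{eq:magenergy} bounds the energy outright. So the $0$-magnetic equations satisfy (F1)--(F3) for every $\kappa$, and they define a ring
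$$
SH^*(T^*N)_{\tau(\kappa)}:=\varinjlim HF^*((0,H,J);\kappa).
$$
The customary choices, with $J$ conical and $K=r\beta$ at infinity, are among ours. This ring is therefore Ritter's twisted symplectic cohomology \cite{Ritter2009,Ritter2013}. We quote its computation, which involves only the exact form $\omega_0$.

\begin{thm}[Viterbo's theorem with local coefficients]\label{thm:viterbo}
For every closed 2-form $\kappa$ on a closed orientable $N$ there is a ring isomorphism
$$
SH^*(T^*N)_{\tau(\kappa)}\cong H_{n-*}(\LN)_{\tau(\kappa)\otimes\tau(w_2(N))} .
$$
\end{thm}

The twisted isomorphism is due to Ritter \cite{Ritter2009}. Its multiplicativity in characteristic two is in \cite[\S14]{Ritter2013}, and builds on \cite{AS}. For general coefficients, with the twist by $w_2$, see \cite[Theorem 4.1.1]{Abouzaid} and the remarks on transgressive local systems that follow it.

\begin{thm}\label{thm:compare}
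There is an isomorphism of unital graded $\Lambda$-algebras
$$
SH^*(T^*N\colon\omega_\sigma)\cong SH^*(T^*N)_{\tau(\sigma)} .
$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:tech}(c) with $\kappa=\sigma$, the equations of exact type define a ring
$$
\mathcal G=\varinjlim HF^*(\F;\sigma),
$$
where $\F$ runs over \emph{all} regular gradient-like data, whatever their magnetic form. We compute $\mathcal G$ from two cofinal subsets.

The data with form $0$ are cofinal, and every $0$-magnetic equation is of exact type. Hence $\mathcal G\cong SH^*(T^*N)_{\tau(\sigma)}$.

By Theorem \ref{thm:tech}(a), the gradient-like data with form $\sigma$ are cofinal too. They are also cofinal in the system that defines $SH^*(T^*N\colon\omega_\sigma)$. Their almost complex structures are tamed by both $\omega_\sigma$ and $\omega_0$. By Lemma \ref{lem:convex}, we can define the continuation maps, products and units for these data by $\sigma$-magnetic equations whose $J$ is tamed by both forms. A small perturbation to achieve regularity preserves this. Such an equation is also of exact type, so it defines the same operation in both theories. Hence $\mathcal G\cong SH^*(T^*N\colon\omega_\sigma)$.
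\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorems \ref{thm:defined}, \ref{thm:compare} and \ref{thm:viterbo}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence of gradient-like data}
We first treat weak magnetic fields, and then rescale.

\begin{lem}\label{lem:weak}
Let $H_0$ have admissible slope $a$, and suppose the orbits of $X_0:=X^0_{H_0}$ are non-degenerate. There is $\varepsilon>0$ with the following property. If $\sigma$ is closed, $H$ has slope $a$, $J=(J_t)$ is $\omega_\sigma$-compatible, and
$$
\|\sigma\|+\|H-H_0\|_{C^2}+\sup|J-J_0|\le\varepsilon ,
$$
then $(\sigma,H,J)$ is a gradient-like Floer datum.
\end{lem}

\begin{proof}
The constants in this proof depend only on $H_0$, and $\varepsilon$ is chosen last. For small $\varepsilon$ the structure $J$ is $\omega_0$-tame, with $|J|\le2$ and $\omega_\sigma(v,Jv)\ge\frac12|v|^2$. Put $X=X_H^\sigma$. By \eqref{eq:lorentz},
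$$
|X-X_0|\le C\varepsilon,\qquad |X|\le C\rho .
$$
Apply Lemma \ref{lem:PS}(b) to $X_0$. It shows that, as $\varepsilon\to0$, the orbits of $X$ approach those of $X_0$. On compact sets $X\to X_0$ in $C^1$, so the orbits of $X$ are non-degenerate for small $\varepsilon$. Thus $(\sigma,H,J)$ is a Floer datum.

The graphs of the orbits of $X_0$ are finitely many disjoint embedded circles in $S^1\times M$. Fix a tubular neighbourhood of their union. Fix also a cutoff function $\chi$, compactly supported in this neighbourhood and equal to $1$ on a smaller neighbourhood $U$. A 2-form restricts to zero on a circle. So the homotopy operator of the Poincar\'e lemma gives a primitive $\theta'$ of $\pi^*\sigma$ on the tubular neighbourhood, with $|\theta'|\le C\|\sigma\|$ on the support of $\chi$. Put
$$
\theta=\chi\theta',\qquad \eta=\pi^*\sigma-d\theta=(1-\chi)\pi^*\sigma-d\chi\wedge\theta' .
$$
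Then $\eta$ vanishes on $U$, and $|\eta|\le C\varepsilon\rho^{-2}$ by \eqref{eq:decay}. By Lemma \ref{lem:PS}(b) for $X_0$, there is $\delta>0$ such that, for all small $\varepsilon$,
\begin{equation}\label{eq:gap}
\tilde x\not\subset U\quad\Longrightarrow\quad\|\dot x-X(x)\|_{L^2}\ge\delta .
\end{equation}

Let $u$ solve \eqref{eq:floer} and write $\xi=\partial_su$, so that $\partial_tu=X+J\xi$. We have $d(\lambda-H\,dt+\theta)=\omega_\sigma-dH\wedge dt-\eta$ and $\omega_\sigma(\xi,X)=dH(\xi)$. Therefore
$$
\frac d{ds}\A_\theta(u(s,\cdot))=\int_{S^1}\omega_\sigma(\xi,J\xi)\,dt-\int_{S^1}\eta(\xi,\partial_t+X+J\xi)\,dt .
$$
The first integral is at least $\frac12\|\xi\|_{L^2}^2$. The second vanishes if the graph of $u(s,\cdot)$ lies in $U$. Otherwise \eqref{eq:gap} gives $\delta\le2\|\xi\|_{L^2}$, and the second integral has absolute value at most
$$
C\varepsilon\big(\|\xi\|_{L^2}+\|\xi\|_{L^2}^2\big)\le C\varepsilon\,(1+2/\delta)\,\|\xi\|_{L^2}^2 .
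$$
For small $\varepsilon$ this proves \eqref{eq:lyap} with $c=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(a)]
A generic Hamiltonian $H_0$ of slope $a$ satisfies the hypothesis of Lemma \ref{lem:weak}. Let $\mu>0$ be small and let $\sigma\in\mathcal Q$. Polar decomposition of $\omega_{\mu\sigma}$ with respect to $g$ gives an $\omega_{\mu\sigma}$-compatible $J$ with $|J-J_0|\le C\mu$. We can therefore fix one $\mu$ such that, for each $\sigma\in\mathcal Q$, Lemma \ref{lem:weak} applies to $(\mu\sigma,H_0,J)$ and to all sufficiently small perturbations of $J$. Choose a regular perturbation, still denoted $J$, and set
$$
H=\mu^{-1}H_0\circ m_\mu,\qquad J_\sigma=m_\mu^*J .
$$
The slope of $H$ is again $a$. By \eqref{eq:scale}, $u$ solves Floer's equation for $(\sigma,H,J_\sigma)$ if and only if $m_\mu\circ u$ solves it for $(\mu\sigma,H_0,J)$. Replacing $\theta$ by $\mu^{-1}m_\mu^*\theta$ gives the functional $x\mapsto\mu^{-1}\A_\theta(m_\mu\circ x)$. The map $m_\mu$ is bi-Lipschitz for $g$ and multiplies $\omega_0$ by $\mu$. So tameness and \eqref{eq:lyap} carry over, with different constants, and $(\sigma,H,J_\sigma)$ is regular and gradient-like.
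\end{proof}

\subsection{A priori energy estimates}

\begin{proof}[Proof of Theorem \ref{thm:tech}(b)]
Let $u$ be a solution and put $E=E(u)$. Wherever a cylinder meets the core, choose a circle $\{s\}\times S^1$ in the cylinder, within distance one of the core, on which $\|\partial_tu-X_H^\sigma\|_{L^2}^2\le E$. Cut $S$ along these circles. This leaves a compact part $S'$ of bounded area, together with cylinders $Z$.

On $S'$ we use \eqref{eq:identity} for the form $\omega_0=d\lambda$. Here $\zeta=du-X_K^0$ differs from $du-X$ by a bounded term, and $J$ is $\omega_0$-tame. Hence
$$
\tilde u^*d(\lambda-K)\ge\big(c|du-X|^2-C|du-X|-C\big)\mathrm{vol}_S\ge\big(\tfrac c2|du-X|^2-C\big)\mathrm{vol}_S ,
$$
and so
\begin{equation}\label{eq:core}
c\,E(u|_{S'})\le\int_{\partial S'}\tilde u^*(\lambda-K)+C .
\end{equation}
On each $Z$, let $\theta_Z$ be the 1-form belonging to its gradient-like datum. Integrating \eqref{eq:lyap} gives
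\begin{equation}\label{eq:cyl}
c\,E(u|_Z)\le\int_{\partial Z}\tilde u^*(\lambda-K+\theta_Z).
\end{equation}
A boundary circle at infinity contributes the value of $\pm\A_{\theta_Z}$ on one of finitely many orbits.

Add \eqref{eq:core} and the inequalities \eqref{eq:cyl}. The integrals of $\lambda-K$ over the cutting circles cancel. Since $\theta_Z$ has compact support, its integral over a cutting circle is at most
$$
C\big(1+\|\partial_tu-X_H^\sigma\|_{L^2}\big)\le C(1+\sqrt E).
$$
Thus $cE\le C(1+\sqrt E)$, which bounds $E$. None of the constants involves the lengths of the necks, and all of them can be kept fixed over a compact family.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(c)]
By part (b) and Proposition \ref{pr:C0}, all solutions of an equation of exact type have bounded energy and lie in one compact set. No spheres bubble off, since the exact form $\omega_0$ tames $J$. So the entire moduli space is compact up to breaking, and for a regular equation its zero-dimensional part is finite. The counts are therefore defined for every $\kappa$.

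The rest of the standard analysis does not require $X$ to be Hamiltonian on the core. The linearised equation is a real Cauchy--Riemann operator on $u^*TM$ with non-degenerate asymptotics. Its index and orientation depend on no symplectic form over the core. Exponential convergence, breaking and gluing take place on the cylinders, where the equation is an ordinary Floer equation \eqref{eq:floer}. Transversality is obtained by perturbing $J$ and $K$ with $X-X^0_K$ held fixed.

Given gradient-like data $(\sigma_i,H_i,J_i)$ whose slopes are as in (F2), choose $K$ as in the proof of Theorem \ref{thm:defined}. Put
$$
X=X_K^0+\sum_i\chi_i\,\big(X^{\sigma_i}_{H_i}-X^0_{H_i}\big)\,dt ,
$$
and choose an $\omega_0$-tame $J$ by Lemma \ref{lem:convex}. By \eqref{eq:lorentz}, this is an equation of exact type. The conditions on $(K,X)$ are convex, as are those on $J$, and gluing preserves exact type. Properties (F1)--(F3) follow as in Theorem \ref{thm:defined}.
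\end{proof}

\section{Application to families}\label{sec:app}

Let $\Gamma=H_2(N;\Z)/\mathrm{Tor}$.

\begin{cor}\label{cor:family}
Let $\mathcal Q$, $H$ and $J_\sigma$ be as in Theorem \ref{thm:tech}(a). The Floer complexes of the data $(\sigma,H,J_\sigma)$, for $\sigma\in\mathcal Q$, are defined over the group ring $\bK[\Gamma]$, and any two of them are chain homotopy equivalent over this ring. Up to homotopy, these equivalences commute with the continuation maps that increase the slope.
\end{cor}

\begin{proof}
Fix a reference loop in each free homotopy class, and join each orbit to its reference loop by a cylinder. A solution on $\R\times S^1$ then closes up to a torus, with a class $[u]\in\Gamma$. This class is homotopy invariant and additive under gluing. The counts in Theorem \ref{thm:tech}(c) are finite, so we may weight $u$ by $[u]$ in place of $T^{w_\kappa(u)}$. Between two data of the same slope there are continuation maps in both directions. The claims now follow from (F2) and (F3).
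\end{proof}

The Novikov rings that \cite{GM} attach to polytopes in $H^2(N;\R)$ are algebras over $\bK[\Gamma]$. Extension of scalars therefore gives the complexes and equivalences of their family theorem \cite[\S5.2]{GM}, with $J$ allowed to depend on $\sigma$, and no convergence has to be checked. Compatibility with products, which they state for a single class $[\kappa]$, is part of Theorem \ref{thm:tech}(c). By Lemma \ref{lem:weak}, these conclusions persist under $C^2$-small compactly supported perturbations of $H$.

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

\bibitem{Abouzaid} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, IRMA Lect. Math. Theor. Phys. 24, Eur. Math. Soc., 2015. Numbering as in arXiv:1312.3354.

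\bibitem{Benedetti} G.~Benedetti, \emph{The contact property for magnetic flows on surfaces}, PhD thesis, University of Cambridge, 2014, arXiv:1805.04916.

\bibitem{BR} G.~Benedetti and A.~F.~Ritter, \emph{Invariance of symplectic cohomology and twisted cotangent bundles over surfaces}, Internat. J. Math. \textbf{31} (2020), no.~9, 2050070.

\bibitem{BC} F.~Bro\'ci\'c and D.~Cant, \emph{Parametric Gromov width of Liouville domains}, arXiv:2504.15207.

\bibitem{FH} A.~Floer and H.~Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. \textbf{212} (1993), 13--38.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{Groman} Y.~Groman, \emph{Floer theory and reduced cohomology on open manifolds}, Geom. Topol. \textbf{27} (2023), 1273--1390.

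\bibitem{GM} Y.~Groman and W.~J.~Merry, \emph{The symplectic cohomology of magnetic cotangent bundles}, Comment. Math. Helv. \textbf{98} (2023), 365--424. Numbering as in arXiv:1809.01085.

\bibitem{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in: The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 483--524.

\bibitem{LeOno} H.~V.~L\^e and K.~Ono, \emph{Symplectic fixed points, the Calabi invariant and Novikov homology}, Topology \textbf{34} (1995), 155--176.

\bibitem{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem{Ritter2009} A.~F.~Ritter, \emph{Novikov-symplectic cohomology and exact Lagrangian embeddings}, Geom. Topol. \textbf{13} (2009), 943--978.

\bibitem{Ritter2010} A.~F.~Ritter, \emph{Deformations of symplectic cohomology and exact Lagrangians in ALE spaces}, Geom. Funct. Anal. \textbf{20} (2010), 779--816.

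\bibitem{Ritter2013} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem{Salamon} D.~Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry and topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143--229.

\bibitem{Sikorav} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem{Zhang} J.~Zhang, \emph{Symplectic structure perturbations and continuity of symplectic invariants}, Algebr. Geom. Topol. \textbf{19} (2019), 3261--3314.

\end{thebibliography}

\end{document}
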